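\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,geometry}
\usepackage[T1]{fontenc}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\def\a{\alpha}
\def\g{\gamma}
\def\lbd{\lambda}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\bH{\overline{\mathbb{H}}}
\def\esp{\mathbb{E}}
\def\pb{\mathbb{P}}
\def\ii{{\rm i}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\Z{{\bf Z}}
\def\W{{\bf W}}
\def\V{{\bf V}}
\def\G{{\bf \Gamma}}
\def\elaw{\stackrel{d}{=}}
\def\claw{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The $\alpha$-Sun distribution and a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Simon's theorem that the $\a$-Sun distribution is a generalized Gamma convolution for all values of its parameters. The argument combines Chebyshev's inequality with a maximum principle in the half-plane. It needs neither hyperbolic complete monotonicity nor Bondesson's product theorem. We also derive the exact behaviour of the density at zero directly from its integral equation.
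\end{abstract}

\maketitle

\section{Introduction}

Fix $\a\in(0,1)$ and $\g>0$, and consider the storage recursion $Y_n=\max\{Y_{n-1},\a Y_{n-1}+\xi_n\}$ with i.i.d.\ inputs attracted to the Fr\'echet law of index $\g$. Greenwood and Hooghiemstra \cite{GH} showed that $Y_n$, suitably normalized, converges in law. The limit $\X$ is called the $\a$-Sun random variable, and its density satisfies
\begin{equation}
\label{ID}
h(x)\;=\;\frac{\g}{x}\int_0^x\frac{h(u)}{(x-\a u)^\g}\,du,\qquad x>0.
\end{equation}
This equation is all that we shall use about $\X$. Witte and Greenwood \cite{GW} studied it through the Mellin transform and raised two questions, on the infinite divisibility of $\X$ and on the behaviour of $h$ at zero. Both were answered by Simon \cite{S}, and the aim of this note is to give simpler proofs of these answers.

A law on $[0,\infty)$ is a generalized Gamma convolution (GGC) when its Laplace transform has the form
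\begin{equation}
\label{Thorin}
\Phi(s)\;=\;\exp\Big(-\delta s-\int_{(0,\infty)}\log(1+s/r)\,U(dr)\Big),\qquad s\ge0,
\end{equation}
with a drift $\delta\ge0$ and a positive measure $U$. Such a law is infinitely divisible, with L\'evy density $x^{-1}\int e^{-rx}\,U(dr)$. The following is the main result of \cite{S}.

\begin{Theo}
\label{ggc}
For all $\a\in(0,1)$ and $\g>0$, the $\a$-Sun distribution is a {\em GGC}, with zero drift.
\end{Theo}

The proof in \cite{S}, which follows the pattern of \cite{JSW} and is the only one we know of, identifies $\X^{-\g}$ with the limit of a multiplicative martingale by solving a moment problem with hypergeometric data. It then applies two substantial theorems of Bondesson: hyperbolically completely monotone densities are GGC \cite[Theorem 5.1.2]{Bo}, and independent products of GGC variables are GGC \cite{Bond}.

We keep the factors found in \cite{S}, but we read them directly from \eqref{ID}, which is a multiplicative convolution. A variance computation replaces the martingale and the moment problem. The main change is that both theorems of Bondesson are replaced by one elementary lemma, proved in full below, on the integral of a product of powers of linear functions. From the theory of GGC we need only two basic facts. Here and below, $\HH=\{\im z>0\}$.

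\smallskip

(A) The GGC laws are exactly the weak limits of laws of finite sums of independent Gamma variables, and their class is closed under weak convergence. See Theorem 3.1.5 and p.~35 in \cite{Bo}.

\smallskip

(B) A law on $[0,\infty)$ with Laplace transform $\Phi$ is a GGC as soon as $\Psi(s)=-s\Phi'(s)/\Phi(s)$ extends holomorphically to $\CC\setminus(-\infty,0]$ with $\im\Psi\ge0$ on $\HH$. Indeed, $\Psi\ge0$ on $(0,\infty)$ and $\Psi(0+)=0$, so that Nevanlinna's representation \cite[Theorem 6.2]{SSV} reads $\Psi(s)=\delta s+\int_{(0,\infty)} s(s+r)^{-1}U(dr)$. Dividing by $s$ and integrating gives \eqref{Thorin}.

\medskip

The answer to the second question is Theorem 2 in \cite{S}. We write $\psi$ for the digamma function and set
$$\lbd=(1-\a)^{-\g},\qquad\theta=\frac{\a}{1-\a},\qquad G(k)={}_2F_1(\g,1;1+k\g;-\theta).$$

\begin{Theo}
\label{asym}
For all $\a\in(0,1)$ and $\g>0$, as $x\to0$,
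$$h(x)\;\sim\;\g\,c\;x^{-\frac{\g}{1-\a}-1}\,e^{-\lbd x^{-\g}},\qquad\mbox{where}\quad c\;=\;\lbd^{1+\theta}e^{-\theta\psi(1)}\prod_{k=1}^\infty\frac{e^{-\theta/k}}{G(k)}\;\in\;(0,\infty).$$
\end{Theo}

In \cite{S} this is deduced from the general estimates of Minchev and Savov \cite{MS} on exponential functionals of subordinators. We work instead with the equation satisfied by the hazard rate of $\X^{-\g}$. This idea is due to Haas \cite{H} in a much more general setting, and here two applications of the equation suffice. The constant is identified from the moments, as in \cite{JSW,S}.

Section 2 contains the proofs. Section 3 discusses the origin of the key lemma and some related work. The other results of \cite{S}, on the Weibull case and on moment determinacy, are not considered here.

\section{Proofs}

All products of random variables below are independent products.

\subsection{Proof of Theorem \ref{ggc}}

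We use the following lemma, which is proved in Section \ref{key}.

\begin{Lemm}
\label{step}
Let $a\ge1$, and let $\W$ have a density proportional to $w^{-a}(w-\a)^{-\g}$ on $(1,\infty)$. If the law of $\Z$ is a {\em GGC}, then so is the law of $\Z\W$.
\end{Lemm}

For $n\ge0$, set $m_n=\esp[\X^{-n\g}]$ and $\nu_n(w)=\g\,w^{-1-n\g}(w-\a)^{-\g}$ for $w>1$. The substitution $t=w^{-\g}$ gives
\begin{equation}
\label{mu}
\mu_n\;:=\;\int_1^\infty\nu_n(w)\,dw\;=\;\int_0^1t^n\kappa(t)\,dt,\qquad\kappa(t)=(1-\a t^{1/\g})^{-\g}.
\end{equation}
Since $\kappa$ is continuous on $[0,1]$, we have $(n+1)\mu_n\to\kappa(1)=\lbd$. Multiplied by $x^{-n\g}$, equation \eqref{ID} becomes
\begin{equation}
\label{conv}
x^{-n\g}h(x)\;=\;\int_0^x u^{-(n+1)\g}h(u)\,\nu_n(x/u)\,\frac{du}{u}.
\end{equation}
Integrating in $x$ yields $m_n=\mu_nm_{n+1}$ by Tonelli's theorem. As $m_0=1$, every $m_n$ is finite and
\begin{equation}
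\label{mom}
m_n\;=\;(\mu_0\cdots\mu_{n-1})^{-1}.
\end{equation}
Let $\X_n$ and $\W_n$ have the densities $x^{-n\g}h(x)/m_n$ and $\nu_n/\mu_n$. Then \eqref{conv} says that $\X_n\elaw\W_n\X_{n+1}$. Iterating, and setting $b_n=\mu_n^{1/\g}$, we get
$$\X\;\elaw\;(b_n\W_0\cdots\W_{n-1})\times(\X_n/b_n).$$
The variable $(\X_n/b_n)^{-\g}$ has mean $\mu_nm_{n+1}/m_n=1$ and second moment $\mu_n^2m_{n+2}/m_n=\mu_n/\mu_{n+1}$, which tends to $1$. By Chebyshev's inequality $\X_n/b_n\to1$ in probability, and Slutsky's lemma gives
\begin{equation}
\label{lim}
b_n\W_0\cdots\W_{n-1}\;\claw\;\X.
\end{equation}
The constant $b_n$ has a GGC law. Applying Lemma \ref{step} $n$ times shows that the left-hand side of \eqref{lim} has a GGC law, and by (A) so does $\X$.

Finally, $m_{n+1}/m_n=1/\mu_n\to\infty$, so that $\X^{-\g}$ is unbounded. Since $\X\ge\delta$ a.s., the drift $\delta$ is zero. \qed

\begin{Rem}
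The left-hand side of \eqref{lim} is defined without reference to $h$. Hence the argument also shows that \eqref{ID} has at most one solution among probability densities.
\end{Rem}

\subsection{Proof of Lemma \ref{step}}
\label{key}

The average of $1/(t+z_j)$ against a positive weight on $(0,\infty)$ obviously lies in the lower half-plane when $z_j\in\HH$. The point of the next lemma is that this persists for certain complex weights. All powers are principal.

\begin{Lemm}
\label{max}
Let $z_1,\dots,z_m\in\HH$ and $p_1,\dots,p_m>0$ with $p=p_1+\cdots+p_m>1$, and set $f(z)=\prod_{k}(z+z_k)^{-p_k}$. Then $\int_0^\infty f(t)\,dt\neq0$ and, for every $j$,
$$\im\left(\int_0^\infty\frac{f(t)}{t+z_j}\,dt\bigg/\int_0^\infty f(t)\,dt\right)\;\le\;0.$$
\end{Lemm}

\begin{proof}
The function $f$ is holomorphic and zero-free on a half-plane slightly larger than $\bH$, and $f(z)=z^{-p}(1+O(1/|z|))$ as $z\to\infty$ in $\bH$. For $z\in\bH$, put
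$$A(z)=\int_z^\infty f(u)\,du,\qquad B(z)=\int_z^\infty\frac{f(u)}{u+z_j}\,du,$$
the integrals being taken along any half-line in $\bH$. By Cauchy's theorem the direction does not matter, and $A'=-f$, $B'=-f/(z+z_j)$. Radial half-lines show that $A(z)\sim z^{1-p}/(p-1)$ and $B(z)=O(|z|^{-p})$ as $z\to\infty$ in $\bH$.

We first show that $R=A/f$ maps $\bH$ into $\HH$. Fix $z\in\bH$, take independent standard Gamma variables $\G_k$ with shapes $p_k$, and set $S=\sum_k\G_k/(z+z_k)$. Then $\im S<0$ a.s., and the vertical half-line gives
$$R(z)\;=\;\ii\int_0^\infty\prod_k\Big(1+\frac{\ii t}{z+z_k}\Big)^{-p_k}dt\;=\;\ii\int_0^\infty\esp\big[e^{-\ii tS}\big]\,dt\;=\;\esp\Big[\frac1S\Big]\;\in\;\HH.$$
Fubini's theorem applies because $|\im S|$ is at least a positive constant times $\sum_k\G_k$, whose reciprocal has mean $1/(p-1)$. In particular, $A$ has no zero in $\bH$.

The ratio $\sigma=B/A$ is therefore holomorphic near $\bH$ and tends to zero at infinity in $\bH$. Differentiating it gives
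\begin{equation}
\label{ode}
R(z)\,\sigma'(z)\;=\;\sigma(z)-\frac{1}{z+z_j}.
\end{equation}
Suppose that $\im\sigma(0)>0$. Then $\im\sigma$ attains a positive maximum over $\bH$ at some point $z_0$, and \eqref{ode} shows that $\im(R(z_0)\sigma'(z_0))>0$. For small $\varepsilon>0$, the function $\im\sigma$ thus takes a larger value at $z_0+\varepsilon R(z_0)$. This point lies in $\HH$, which is a contradiction. Hence $\im\sigma(0)\le0$.
\end{proof}

We can now prove Lemma \ref{step}. By (A), we may assume that $\Z$ is a finite sum of independent Gamma variables, with Laplace transform $\varphi(s)=\prod_j(1+s/r_j)^{-q_j}$ for some $q_j,r_j>0$. For $s>0$, the Laplace transform $\Phi(s)=\esp[\varphi(s\W)]$ of $\Z\W$ satisfies
$$-s\Phi'(s)\;=\;\sum_jq_j\,\esp\Big[\varphi(s\W)\Big(1-\frac{r_j}{s\W+r_j}\Big)\Big].$$
Under the substitution $sw=s+t$, the measure $\varphi(sw)\,w^{-a}(w-\a)^{-\g}dw$ on $(1,\infty)$ becomes a multiple of $f_s(t)\,dt$ on $(0,\infty)$, where
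$$f_s(t)\;=\;(t+s)^{-a}\,\big(t+(1-\a)s\big)^{-\g}\prod_j(t+s+r_j)^{-q_j}.$$
Consequently,
\begin{equation}
\label{Psi}
-\frac{s\Phi'(s)}{\Phi(s)}\;=\;\sum_jq_j\left(1-r_j\int_0^\infty\frac{f_s(t)}{t+s+r_j}\,dt\bigg/\int_0^\infty f_s(t)\,dt\right).
\end{equation}
The integrals converge locally uniformly for $s\in\CC\setminus(-\infty,0]$, so they are holomorphic there. If $s\in\HH$, the points $s$, $(1-\a)s$ and $s+r_j$ all belong to $\HH$, and $a+\g+\sum_jq_j>1$. By Lemma \ref{max}, the denominator in \eqref{Psi} is then nonzero and the right-hand side has nonnegative imaginary part. The denominator is also nonzero on $-\HH$ by conjugation, and on $(0,\infty)$ by positivity. Criterion (B) applies and completes the proof. \qed

\subsection{Proof of Theorem \ref{asym}}

Let $g$ be the density of $\Y=\X^{-\g}$, so that $h(x)=\g x^{-\g-1}g(x^{-\g})$. We have to show that $g(y)\sim c\,y^\theta e^{-\lbd y}$ as $y\to\infty$. In terms of $g$, equation \eqref{ID} reads
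$$g(y)\;=\;\int_y^\infty\kappa(y/v)\,g(v)\,dv,$$
with $\kappa$ as in \eqref{mu}. We have seen that $\Y$ is unbounded. Let $\rho(y)=g(y)/\pb[\Y>y]$ be its hazard rate, and let $\V_y$ be distributed as $\Y-y$ given $\Y>y$. Then
\begin{equation}
\label{haz}
\rho(y)=\esp\Big[\kappa\Big(\frac{1}{1+\V_y/y}\Big)\Big]\qquad\mbox{and}\qquad\pb[\V_y>v]=\exp\Big(-\int_y^{y+v}\rho(u)\,du\Big).
\end{equation}
Since $\kappa\ge1$ we have $\rho\ge1$, whence $\esp[\V_y]\le1$ and $\esp[\V_y^2]\le2$. Moreover, $\kappa$ is bounded and is smooth near $1$, with $\kappa(1)=\lbd$ and $\kappa'(1)=\lbd\theta$. Thus $\kappa(1/(1+x))=\lbd-\lbd\theta x+O(x^2)$ uniformly in $x\ge0$, and
$$\rho(y)\;=\;\lbd-\frac{\lbd\theta}{y}\,\esp[\V_y]+O(y^{-2}).$$
In particular $\sup_{u\ge y}|\rho(u)-\lbd|=O(1/y)$, and the second identity in \eqref{haz} gives $\esp[\V_y]=1/\lbd+O(1/y)$. Substituting back, we obtain $\rho(y)=\lbd-\theta/y+O(y^{-2})$. The remainder being integrable at infinity, there is a constant $c\in(0,\infty)$ such that
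$$g(y)\;=\;\rho(y)\exp\Big(-\int_0^y\rho(u)\,du\Big)\;\sim\;c\,y^\theta e^{-\lbd y}.$$

It remains to compute $c$. A bounded interval contributes at most geometrically to $m_n=\esp[\Y^n]$, so the last estimate implies
$$m_n\;\sim\;c\,\Gamma(n+\theta+1)\,\lbd^{-n-\theta-1}\;\sim\;c\,\lbd^{-1-\theta}\,n^\theta\,n!\,\lbd^{-n}.$$
By \eqref{mu}, Euler's integral and Pfaff's transformation, $k\mu_{k-1}={}_2F_1(\g,k\g;1+k\g;\a)=\lbd G(k)$. Hence \eqref{mom} reads $m_n=n!\,\lbd^{-n}/(G(1)\cdots G(n))$, and
$$c\;=\;\lbd^{1+\theta}\lim_{n\to\infty}\frac{n^{-\theta}}{G(1)\cdots G(n)}.$$
Since $\log n=\psi(1)+\sum_{k\le n}1/k+o(1)$, the infinite product in the statement converges and $c$ has the announced value. \qed

\section{Some further comments}

The statement of Lemma \ref{step} is not new. It follows from the two theorems of Bondesson quoted in the introduction, and this is how the factors $\W_n$ are handled in \cite{S}. What is new, as far as we know, is its proof through Lemma \ref{max}.

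The two halves of Lemma \ref{max} have classical ancestors. The formula $R=\esp[1/S]$ is a case of the Euler transformation for Carlson's Dirichlet averages \cite{C}. The passage from the values of $B'/A'$ to those of $B/A$ is a half-plane version of a lemma of Sakaguchi \cite{Sak} and Libera \cite{Lib} on starlike functions, and the use of an extremal point is in the spirit of Jack's lemma \cite{J}.

Geometric function theory has recently been applied to a neighbouring problem by Mergny \cite{M}. He deduces from the convolution theorem for universally prestarlike functions that Dirichlet means of a given order are stable under independent sums and products. In another direction, Kloster \cite{K} shows that Thorin's class on the real line is stable under multiplication by variables with hyperbolically completely monotone densities. The factors $\W_n$ are not of this type, since they live on $(1,\infty)$. Neither result is used above.

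Finally, the proof of Theorem \ref{ggc} works unchanged for $\a=0$, where the solution of \eqref{ID} is the Fr\'echet density $\g x^{-\g-1}e^{-x^{-\g}}$. It therefore also gives an elementary proof that every Fr\'echet law is a GGC, a result contained in \cite{BS}.

\begin{thebibliography}{99}

\bibitem{Bo}
L.~Bondesson. {\em Generalized Gamma convolutions and related classes of distributions and densities.} Lect. Notes Stat. {\bf 76}, Springer, New York, 1992.

\bibitem{Bond}
L.~Bondesson. A class of probability distributions that is closed with respect to addition as well as multiplication of independent random variables. {\em J. Theor. Probab.} {\bf 28}, 1063--1081, 2015.

\bibitem{BS}
P.~Bosch and T.~Simon. On the infinite divisibility of inverse Beta distributions. {\em Bernoulli} {\bf 21}, 2552--2568, 2015.

\bibitem{C}
B.~C.~Carlson. {\em Special functions of applied mathematics.} Academic Press, New York, 1977.

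\bibitem{GH}
P.~E.~Greenwood and G.~Hooghiemstra. On the domain of attraction of an operator between supremum and sum. {\em Probab. Theory Related Fields} {\bf 89}, 201--210, 1991.

\bibitem{H}
B.~Haas. Precise asymptotics for the density and the upper tail of exponential functionals of subordinators. {\tt arXiv:2106.08691}.

\bibitem{J}
I.~S.~Jack. Functions starlike and convex of order $\alpha$. {\em J. London Math. Soc. (2)} {\bf 3}, 469--474, 1971.

\bibitem{JSW}
W.~Jedidi, T.~Simon and M.~Wang. Density solutions to a class of integro-differential equations. {\em J. Math. Anal. Appl.} {\bf 458}, 134--152, 2018.

\bibitem{K}
T.~K.~Kloster. A characterization and closure property of Thorin's class. {\tt arXiv:2611.01058}.

\bibitem{Lib}
R.~J.~Libera. Some classes of regular univalent functions. {\em Proc. Amer. Math. Soc.} {\bf 16}, 755--758, 1965.

\bibitem{M}
P.~Mergny. Stability of the Markov--Krein transform under classical convolutions. {\tt arXiv:2610.18436}.

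\bibitem{MS}
M.~Minchev and M.~Savov. Asymptotics for densities of exponential functionals of subordinators. {\tt arXiv:2104.05381}.

\bibitem{Sak}
K.~Sakaguchi. On a certain univalent mapping. {\em J. Math. Soc. Japan} {\bf 11}, 72--75, 1959.

\bibitem{SSV}
R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek. {\em Bernstein functions: theory and applications.} De Gruyter, Berlin, 2010.

\bibitem{S}
T.~Simon. A note on the $\alpha$-Sun distribution. arXiv preprint, January 2023.

\bibitem{GW}
N.~S.~Witte and P.~E.~Greenwood. On the density arising from the domain of attraction of an operator interpolating between sum and supremum: the $\alpha$-Sun operator. {\tt arXiv:2011.14455}.

\end{thebibliography}

\end{document}
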